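\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newcommand{\K}{\mathbb K}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\Id}{Id}

\title{Maximal Projection Constants from a Single Kernel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We give a short proof of the K\"onig--Tomczak-Jaegermann bound for the
projection constant of an $n$-dimensional real or complex normed space,
with all cases of equality. The bound comes from comparing the trace and
the Hilbert--Schmidt norm of one kernel. The same comparison yields the
extremal spaces, without approximation by polytopes. The uniqueness
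clause of the original theorem, known to be false in dimensions $3$, $7$
and $23$, is proved in its corrected form.
\end{abstract}

\section{Introduction and the main results}

This paper gives a new proof of the main theorem of K\"onig and
Tomczak-Jaegermann [KT1]. That theorem sharpens the Kadec--Snobar bound
$\sqrt n$ for projection constants [KS], contains Gr\"unbaum's conjectured
value $4/3$ for real planes [G], and ties the case of equality to
equiangular lines.

The original proof rests on a proposition that Chalmers and Lewicki [CL1]
showed to be false. Gr\"unbaum's conjecture was then proved in [CL2] and
[B]. Der\c{e}gowska and Lewandowska [DL1] obtained the general bound by
combining a formula from [CL1] (see also [FS]) with an inequality of Bukh
and Cox [BC]. Variants appear in [STW] and [DL2]. Kobos [Ko] determined the
extremal spaces, first among polyhedral spaces and then in general by a
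refined limiting argument. The simplest complete proof we know of is the
combination of [DL1] and [Ko].

All these proofs of the general bound split the vectors of a tight frame
into lengths and directions. After the main estimate, further inequalities
are needed to remove the lengths, and the sign of a coefficient has to be
checked. We avoid this splitting. A suitable kernel absorbs the lengths,
and the estimate becomes the single line (\ref{chain}). We also work with a
measure on the dual unit ball, so that every norm is treated directly and
no limit is taken.

\bigskip

The scalar field $\K$ is $\R$ or $\C$, and scalar products are linear in
the first variable. For a finite-dimensional subspace $E$ of a Banach space
$X$, let $\lambda(E,X)$ be the infimum of the norms of projections from $X$
onto $E$. The \emph{projection constant} $\lambda(E)$ is the supremum of
$\lambda(E,X)$ over all $X$ containing $E$ isometrically.

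Unit vectors $z_i\in\K^n$ are \emph{equiangular} if $|\ip{z_i}{z_j}|$ takes
one value, smaller than $1$, for all $i\ne j$. Let $N=N(n)$ be the real
dimension of the space of Hermitian $n\times n$ matrices over $\K$, and put
\[
\begin{array}{lll}
N=n(n+1)/2, & G(n)=\dfrac{2+(n-1)\sqrt{n+2}}{n+1} & \text{if }\K=\R,\\[3mm]
N=n^2, & G(n)=\dfrac{1+(n-1)\sqrt{n+1}}{n} & \text{if }\K=\C.
\end{array}
\]
A system $z=(z_1,\dots,z_N)$ of $N$ equiangular vectors in $\K^n$ will be
called \emph{maximal}. It defines two norms on $\K^n$,
\[
p_z(v)=\max_{j}|\ip{v}{z_j}|,\qquad
q_z(v)=\frac{n}{N\,G(n)}\sum_{j=1}^N|\ip{v}{z_j}| .
\]
An $n$-dimensional space $E$ is \emph{extremal} if $\lambda(E)=G(n)$.

\begin{thm}\label{main}
Let $n\ge2$.

{\bf (a)} Every $n$-dimensional normed space $E$ satisfies
$\lambda(E)\le G(n)$.

{\bf (b)} Extremal spaces exist if and only if $\K^n$ contains a maximal
system. Up to isometry, they are exactly the spaces $(\K^n,\|\cdot\|)$ with
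\begin{equation}\label{between}
p_z\le\|\cdot\|\le q_z\qquad\text{for some maximal system }z.
\end{equation}
Those which embed isometrically into $l_\infty^N$ are exactly the spaces
$(\K^n,p_z)$. The orthogonal projection onto the copy
$\{(\ip{v}{z_j})_{j}:v\in\K^n\}$ of $(\K^n,p_z)$ in $l_\infty^N$ is
minimal.

{\bf (c)} Extremal spaces exist for $\K=\R$, $n=2,3,7,23$, and for $\K=\C$,
$n=2,3$. In each of the four real dimensions exactly one of them, up to
isometry, embeds into $l_\infty^N$. Its unit ball is the regular hexagon
for $n=2$ and the regular dodecahedron for $n=3$. For $n=2$ there is no
other real extremal space. For $n=3,7,23$ there are others.
\end{thm}

\noindent{\bf Remarks\ } {\bf (i)} Theorem 1.1(c) of [KT1] asserts
uniqueness for $n=3,7,23$ among all spaces, not only among subspaces of
$l_\infty^N$. That assertion is false, as was observed in [KT2] for $n=3$
and proved in [Ko] in general. We disprove it in Section 4. Everything else
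in that theorem is contained in Theorem \ref{main}.

{\bf (ii)} The characterization (\ref{between}) is due to Kobos [Ko], and
the two norms appear in [KT2]. The value of $\lambda(\K^n,p_z)$ goes back
to K\"onig [K]. Our contribution is the proof. Apart from textbook
analysis, it uses only the existence and uniqueness of the maximal systems
in $\R^7$ and $\R^{23}$. These are needed only in (c), and [KT1] quotes them
too.

\bigskip

Set $d=2$ if $\K=\R$ and $d=1$ if $\K=\C$. For $n\ge1$ let
\[
\alpha=\frac1{\sqrt{n+d}},\qquad a=n\alpha,\qquad b=\frac{n-a}{N}.
\]
Then $0<b<1$. Substitution gives $N(n-a^2)=n^2-a^2$, which is the first of
the identities
\begin{equation}\label{const}
n=a^2+b(n+a),\qquad G(n)=a+b=\sqrt{n+d}-\frac{d}{\sqrt{n+d}+1}.
\end{equation}
In particular, $G$ is strictly increasing.

Throughout, $\Omega$ is a compact metric space and $\mu$ is a Borel
probability measure on it. Given $f_1,\dots,f_n\in C(\Omega)$, orthonormal
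in $L_2(\mu)$, we write
\[
x(t)=\bigl(\overline{f_j(t)}\bigr)_{j=1}^n\in\K^n,\qquad
k(s,t)=k_t(s)=\sum_{j=1}^nf_j(s)\overline{f_j(t)}=\ip{x(t)}{x(s)},
\]
and call $k$ the \emph{kernel} of the system. Theorem \ref{main} will
follow from the next result, whose discrete form is in [BC], [DL1] and
[Ko].

\begin{thm}\label{kernel}
For every $n\ge1$ and every such system,
\[
\iint|k(s,t)|\,d\mu(s)\,d\mu(t)\le G(n).
\]
If equality holds, there are points $t_1,\dots,t_N$ in the support of $\mu$
such that the vectors $z_i=x(t_i)/\sqrt n$ form a maximal system and
\[
\int|f|\,d\mu=\frac1N\sum_{i=1}^N|f(t_i)|
\qquad\text{for all }f\in\operatorname{span}\{f_1,\dots,f_n\}.
\]
\end{thm}

\section{Projection constants and dominated operators}

Every finite-dimensional normed space is isometric to a subspace $E$ of
some $C(\Omega)$: take for $\Omega$ the dual unit ball. A linear map
$u:E\to E$ is \emph{dominated} by $\mu$ if
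\[
\|uf\|\le\int|f|\,d\mu\qquad\text{for all }f\in E .
\]
The following lemma is the classical trace duality between projection
constants and $1$-summing operators, combined with Pietsch domination (see
[GG], [T]). One separation argument gives both the operator and the
measure.

\begin{lemma}\label{dual}
If $E\subset C(\Omega)$ is finite-dimensional, then
\[
\lambda(E)=\lambda(E,C(\Omega))=\max\re\tr u,
\]
where $u$ runs over the maps dominated by some probability measure.
\end{lemma}

\begin{proof}
Let $u$ be dominated by $\mu$, and let $P$ project $C(\Omega)$ onto $E$. By
the Riesz and Radon--Nikodym theorems, $Pg=\int g(t)v_t\,d\sigma(t)$ for a
finite positive measure $\sigma$ and a bounded Borel map
$t\mapsto v_t\in E$. Moreover $\int|v_t(s)|\,d\sigma(t)\le\|P\|$ for every
$s$. Since $u=uP$ on $E$,
\[
\re\tr u=\re\int(uv_t)(t)\,d\sigma(t)
\le\iint|v_t(s)|\,d\mu(s)\,d\sigma(t)\le\|P\|.
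\]
Thus $\re\tr u\le\lambda(E,C(\Omega))\le\lambda(E)$. It remains to find a
dominated $u$ with $\re\tr u\ge\lambda(E)$.

Let $\mathcal C$ consist of the pairs $(h,w)\in C(\Omega,\R)\times L(E)$
such that, for finitely many $t_j\in\Omega$ and $v_j\in E$,
\[
wf=\sum_jf(t_j)v_j\quad(f\in E),\qquad h>\sum_j|v_j|\quad\text{on }\Omega.
\]
This is a convex cone. Finitely many point evaluations form a basis of
$E^*$, so every $w$ has such a representation, with small $v_j$ if $w$ is
small. Hence $\mathcal C$ is open.

Suppose that $(c,\Id)\in\mathcal C$ for a constant $c$, as is the case for
large $c$. For any $X\supset E$, extend the evaluations at the $t_j$ to
functionals $\varphi_j\in X^*$ of norm at most $1$. Then
$y\mapsto\sum_j\varphi_j(y)v_j$ projects $X$ onto $E$ with norm at most
$\max_\Omega\sum_j|v_j|$. So $\lambda(E)<c$. Therefore $\lambda(E)$ is
finite and $(\lambda(E),\Id)\notin\mathcal C$.

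By the Hahn--Banach theorem there are a real measure $\mu$ and $u\in L(E)$
with
\[
\lambda(E)\,\mu(\Omega)\le\re\tr u,\qquad
\re\tr(uw)<\int h\,d\mu\quad\text{for all }(h,w)\in\mathcal C .
\]
The choice $w=0$ shows that $\mu$ is positive and nonzero, so we may assume
$\mu(\Omega)=1$. Now take $wg=\theta g(t)f$ and $h=|f|+\varepsilon$, where
$f\in E$, $t\in\Omega$, $|\theta|=1$ and $\varepsilon>0$. As
$\tr(uw)=\theta\,(uf)(t)$, we get $|(uf)(t)|\le\int|f|\,d\mu$.
\end{proof}

We compute the trace by means of a kernel. This idea is due to Lewis [L]
and is also used in [KT1].

\begin{prop}\label{trace}
Let $E\subset C(\Omega)$ have dimension $n\ge1$, and let $u$ be dominated
by $\mu$, with $\re\tr u=\lambda(E)$. There is a system
$f_1,\dots,f_m\in E$, $1\le m\le n$, orthonormal in $L_2(\mu)$, whose
kernel satisfies
\begin{equation}\label{lewis}
\lambda(E)=\int\re\,(uk_t)(t)\,d\mu(t)\le\iint|k(s,t)|\,d\mu(s)\,d\mu(t).
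\end{equation}
If equality holds, then $\re\,(uk_t)(t)=\int|k_t|\,d\mu$ for all $t$ in the
support of $\mu$.
\end{prop}

\begin{proof}
Choose a basis of $E$ in which $f_1,\dots,f_m$ are orthonormal in
$L_2(\mu)$ and the other elements vanish $\mu$-a.e. By domination, $u$
annihilates the latter. So $m\ge1$ and
\[
\tr u=\sum_{j=1}^m\int(uf_j)(t)\overline{f_j(t)}\,d\mu(t)
=\int(uk_t)(t)\,d\mu(t).
\]
Domination also gives $\re\,(uk_t)(t)\le\int|k_t|\,d\mu$, and both sides
are continuous in $t$.
\end{proof}

\section{The kernel inequality and its extremal case}

Two ingredients below are borrowed. Writing $|k|-a$ as
$(|k|^2-a^2)/(|k|+a)$ is a device of [KT1]. Applying a trace inequality to
the Gram matrix of the rank-one matrices $xx^*$ is the idea of [BC] and
[DL1], and goes back to Gerzon's bound on equiangular lines [LS]. The new
point is the denominator in (\ref{B}). It lets us compare $|k|$ with a
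constant, whatever the lengths of the vectors $x(t)$ are.

\begin{proof}[Proof of Theorem \ref{kernel}]
Put $c(t)=\sqrt{k(t,t)+a}$ and
\begin{equation}\label{B}
B(s,t)=\frac{|k(s,t)|^2-a^2}{c(s)\,c(t)} .
\end{equation}
By the Cauchy--Schwarz inequality,
\begin{equation}\label{cs}
|k(s,t)|+a\le\|x(s)\|_2\,\|x(t)\|_2+a\le c(s)\,c(t).
\end{equation}
Hence $|B|\le\bigl||k|-a\bigr|$. On the diagonal, $B(t,t)=k(t,t)-a$.

Regard $B$ as a symmetric finite-rank operator on real $L_2(\mu)$. Its
quadratic form is
\[
\ip{Bg}{g}=\Bigl\|\int\frac gc\,xx^*\,d\mu\Bigr\|_{HS}^2
-a^2\Bigl(\int\frac gc\,d\mu\Bigr)^2 .
\]
The first integral is a Hermitian matrix, so it vanishes for $g$ in a
subspace of codimension at most $N$. Thus $B$ has at most $N$ positive
eigenvalues. Their sum is at least $\tr B=n-a=Nb$, so the sum of their
squares is at least $Nb^2$. Since $\iint|k|^2=n$, we obtain
\begin{equation}\label{chain}
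b(n-a)=Nb^2\le\iint B^2\le\iint\bigl(|k|-a\bigr)^2=n+a^2-2a\iint|k| .
\end{equation}
By (\ref{const}), $n+a^2-b(n-a)=2a(a+b)$. Therefore
$\iint|k|\le a+b=G(n)$.

\medskip
Now assume equality, and let $S$ be the support of $\mu$. Equality in the
first inequality of (\ref{chain}) means that all nonzero eigenvalues of $B$
equal $b$. Equality in the second means, by continuity, that for all
$s,t\in S$ either $|k(s,t)|=a$ or (\ref{cs}) is an equality throughout. The
latter happens exactly when $x(s)=\theta x(t)$ with $|\theta|=1$. Call such
points equivalent.

Fix $t\in S$. Let $r=k(t,t)$, let $A\subset S$ be the class of $t$, and let
$\tau=\mu(A)$. On $A\times A$ we have $|k|=r$ and $B=r-a$. On
$(S\setminus A)\times A$ we have $|k|=a$ and $B=0$. Hence
$B\mathbf 1_A=\tau(r-a)\mathbf 1_A$, and so $\tau(r-a)\le b$; this is
trivial if $\tau=0$. By orthonormality,
\begin{equation}\label{diag}
r=\int|k_t|^2\,d\mu=a^2+\tau(r^2-a^2)\le a^2+b(r+a).
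\end{equation}
As $b<1$, comparison with (\ref{const}) gives $r\le n$. But $k(t,t)$ is
continuous and has integral $n$, so $r=n$ for every $t\in S$. Then
(\ref{diag}) gives $\tau=(n-a^2)/(n^2-a^2)=1/N$.

So there are exactly $N$ classes, each of measure $1/N$. Choose a point
$t_i$ in each. The $z_i=x(t_i)/\sqrt n$ are unit vectors with
$|\ip{z_i}{z_j}|=a/n<1$ for $i\ne j$. Finally, $|f|$ is constant on each
class for every $f$ in the span of the $f_j$.
\end{proof}

\section{The bound and the extremal spaces}

We first record some standard facts about maximal systems (cf.\ [LS]). From
now on $n\ge2$ and $G=G(n)$.

\begin{lemma}\label{frame}
Let $z$ be a maximal system. Then $|\ip{z_i}{z_j}|=\alpha$ for $i\ne j$,
and $\Id=\frac nN\sum_jz_jz_j^*$. With
$\sigma_{ij}=\ip{z_i}{z_j}/|\ip{z_i}{z_j}|$ we have
\begin{equation}\label{sign}
\frac1N\sum_{j=1}^N\sigma_{ij}z_j=\frac Gn\,z_i\qquad(i=1,\dots,N).
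\end{equation}
In particular, $p_z\le q_z$.
\end{lemma}

\begin{proof}
Let $\gamma$ be the common value of the $|\ip{z_i}{z_j}|$, $i\neq j$. The
Gram matrix of the $z_jz_j^*$ has entries
$(1-\gamma^2)\delta_{ij}+\gamma^2$ and is invertible. So they form a basis
of the Hermitian matrices, and $\Id=\sum_jc_jz_jz_j^*$. Taking the trace
gives $\sum_jc_j=n$, and pairing with $z_iz_i^*$ gives
$1=(1-\gamma^2)c_i+n\gamma^2$. Hence $c_i=n/N$ and
$N(n-n^2\gamma^2)=n^2-n^2\gamma^2$, which forces $n\gamma=a$.

Now $\ip{z_i}{z_j}=\alpha\sigma_{ij}+(1-\alpha)\delta_{ij}$, so
\[
z_i=\frac nN\sum_j\ip{z_i}{z_j}z_j=\frac aN\sum_j\sigma_{ij}z_j+bz_i .
\]
This is (\ref{sign}), because $(1-b)/a=G/n$ by (\ref{const}). Pairing
(\ref{sign}) with $v$ gives $|\ip{v}{z_i}|\le q_z(v)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
{\bf (a)} Realize $E$ in some $C(\Omega)$. Take $u$ and $\mu$ attaining the
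maximum in Lemma \ref{dual}, and $f_1,\dots,f_m$ from Proposition
\ref{trace}. By Theorem \ref{kernel},
\begin{equation}\label{final}
\lambda(E)\le\iint|k|\le G(m)\le G(n).
\end{equation}

{\bf (b)} Let $E$ be extremal. Then (\ref{final}) is an equality
throughout, so $m=n$ and Theorem \ref{kernel} provides points $t_i$ and a
maximal system $z$. Identify $v\in\K^n$ with the function
$n^{-1/2}\sum_jv_jf_j\in E$. Its value at $t_i$ is $\ip{v}{z_i}$, and
$k_{t_i}$ corresponds to $nz_i$. Thus $p_z\le\|\cdot\|$, and domination
gives
\begin{equation}\label{dom}
\re\ip{uv}{z_i}\le\|uv\|\le\frac1N\sum_j|\ip{v}{z_j}| .
\end{equation}
By Proposition \ref{trace}, the two outer terms agree at $v=z_i$. The right
one is differentiable there, since no $\ip{z_i}{z_j}$ is zero. The left one
is real-linear, so it must be the derivative. By (\ref{sign}), this means
\[
\re\ip{uv}{z_i}=\frac1N\sum_j\re\ip{v}{\sigma_{ij}z_j}
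=\frac Gn\re\ip{v}{z_i}
\]
for all $v$ and $i$. The $z_i$ span $\K^n$, so $u=(G/n)\Id$. Now
(\ref{dom}) says that $\|\cdot\|\le q_z$, and (\ref{between}) is proved.

If $E\subset l_\infty^N$, run this argument with $\Omega=\{1,\dots,N\}$.
The $N$ distinct points $t_i$ exhaust $\Omega$, so $\|\cdot\|=p_z$.

Conversely, let $E=(\K^n,\|\cdot\|)$ satisfy (\ref{between}), and let
$\Omega$ be its dual unit ball. Since $p_z\le\|\cdot\|$, the functionals
$\ip{\cdot}{z_j}$ lie in $\Omega$. Since $\|\cdot\|\le q_z$, the uniform
measure on them dominates $(G/n)\Id$. Lemma \ref{dual} gives
$\lambda(E)\ge G$, so $E$ is extremal.

By Lemma \ref{frame} this applies to $p_z$. The orthogonal projection onto
the copy of $(\K^n,p_z)$ in $l_\infty^N$ has the matrix
$\bigl(\frac nN\ip{z_j}{z_i}\bigr)_{i,j}$. Its norm is the absolute row sum
$\frac nN(1+(N-1)\alpha)=a+b=G$. By Lemma \ref{dual} it is minimal.

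\medskip
{\bf (c)} The table at the end lists maximal systems in the six spaces. In
the real cases they are unique up to orthogonal maps, signs and order. For
the $28$ lines in $\R^7$ and the $276$ lines in $\R^{23}$ we quote this,
with the existence of the latter, from [LS], [GS] and [S].

For $n=2$ the three lines meet at $60^\circ$, so the ball of $p_z$ is a
regular hexagon. For $n=3$, choose signs so that $\ip{z_j}{z_1}=1/\sqrt5$
for $j\ge2$. The components of $z_2,\dots,z_6$ orthogonal to $z_1$ have
equal lengths, and their mutual angles have cosines $(\pm\sqrt5-1)/4$.
These angles are $72^\circ$ or $144^\circ$, so the five components form a
regular pentagon. Hence the $\pm z_j$ are the vertices of a regular
icosahedron, and the ball of $p_z$ is its polar, a regular dodecahedron.
By (b), each of the four real dimensions has exactly one extremal subspace
of $l_\infty^N$, up to isometry.

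For $\K=\R$ and $n=2$, choose signs with $z_1+z_2+z_3=0$. Three real
numbers $\xi_j$ with sum zero satisfy $\sum_j|\xi_j|=2\max_j|\xi_j|$, and
$n/(NG)=1/2$. So $p_z=q_z$, and by (\ref{between}) the hexagonal space is
the only extremal one.

Finally, let $\K=\R$ and $n\ge3$. The hyperplanes $z_j^\perp$ cut $\R^n$
into at least $2N+2$ regions. Indeed, three of them with independent
normals give eight regions, and each further one splits at least two
opposite regions. The norm $q_z$ is linear on each region, with different
functionals for different sign patterns. So its ball has at least $2N+2$
facets, whereas the ball of a subspace of $l_\infty^N$ has at most $2N$.
Thus $(\R^n,q_z)$ is extremal and is not isometric to $(\R^n,p_z)$.
\end{proof}

\noindent{\bf Examples\ } The systems used in (c) follow, with
$\omega=e^{2\pi i/3}$ and $j=0,1,2$.

\begin{center}
\renewcommand{\arraystretch}{1.4}
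\begin{tabular}{|c|c|p{8.2cm}|c|}
\hline
$\K^n$ & $N$ & maximal system & $G(n)$\\
\hline
$\R^2$ & 3 & three unit vectors with sum zero & $4/3$\\
$\R^3$ & 6 & the diagonals of a regular icosahedron & $(1+\sqrt5)/2$\\
$\R^7$ & 28 & the permutations of $(3,3,-1,\dots,-1)/\sqrt{24}$, in the
hyperplane $\sum\xi_i=0$ of $\R^8$ & $5/2$\\
$\R^{23}$ & 276 & the lines of the regular two-graph on $276$ points
[GS] & $14/3$\\
$\C^2$ & 4 & $(1,0)$ and $(1,\sqrt2\,\omega^j)/\sqrt3$ & $(1+\sqrt3)/2$\\
$\C^3$ & 9 & the cyclic shifts of $(1,-\omega^j,0)/\sqrt2$ & $5/3$\\
\hline
\end{tabular}
\end{center}

\begin{thebibliography}{STW}
\bibitem[B]{B} G. Basso, Computation of maximal projection constants,
J. Funct. Anal. 277 (2019), 3560--3585.
\bibitem[BC]{BC} B. Bukh and C. Cox, Nearly orthogonal vectors and small
antipodal spherical codes, Israel J. Math. 238 (2020), 359--388.
\bibitem[CL1]{CL1} B. L. Chalmers and G. Lewicki, Three-dimensional
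subspace of $l_\infty^{(5)}$ with maximal projection constant,
J. Funct. Anal. 257 (2009), 553--592.
\bibitem[CL2]{CL2} B. L. Chalmers and G. Lewicki, A proof of the Gr\"unbaum
conjecture, Studia Math. 200 (2010), 103--129.
\bibitem[DL1]{DL1} B. Der\c{e}gowska and B. Lewandowska, A simple proof of
the Gr\"unbaum conjecture, J. Funct. Anal. 285 (2023); arXiv:2206.09454.
\bibitem[DL2]{DL2} B. Der\c{e}gowska and B. Lewandowska, From
Sidelnikov--Welch bounds to projection constants, arXiv:2609.29422.
\bibitem[FS]{FS} S. Foucart and L. Skrzypek, On maximal relative projection
constants, J. Math. Anal. Appl. 447 (2017), 309--328.
\bibitem[GG]{GG} D. J. H. Garling and Y. Gordon, Relations between some
constants associated with finite dimensional Banach spaces,
Israel J. Math. 9 (1971), 346--361.
\bibitem[GS]{GS} J.-M. Goethals and J. J. Seidel, The regular two-graph on
276 vertices, Discrete Math. 12 (1975), 143--158.
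\bibitem[G]{G} B. Gr\"unbaum, Projection constants,
Trans. Amer. Math. Soc. 95 (1960), 451--465.
\bibitem[KS]{KS} M. I. Kadec and M. G. Snobar, Some functionals over a
compact Minkowski space, Math. Notes 10 (1971), 694--696.
\bibitem[Ko]{Ko} T. Kobos, Spaces with the maximal projection constant
revisited, arXiv:2505.24526.
\bibitem[K]{K} H. K\"onig, Spaces with large projection constants,
Israel J. Math. 50 (1985), 181--188.
\bibitem[KT1]{KT1} H. K\"onig and N. Tomczak-Jaegermann, Norms of minimal
projections, J. Funct. Anal. 119 (1994), 253--280; arXiv:math/9211211.
\bibitem[KT2]{KT2} H. K\"onig and N. Tomczak-Jaegermann, Spaces with
maximal projection constants, J. Funct. Anal. 197 (2003), 347--372.
\bibitem[LS]{LS} P. W. H. Lemmens and J. J. Seidel, Equiangular lines,
J. Algebra 24 (1973), 494--512.
\bibitem[L]{L} D. R. Lewis, An upper bound for the projection constant,
Proc. Amer. Math. Soc. 103 (1988), 1157--1160.
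\bibitem[S]{S} J. J. Seidel, A survey of two-graphs, in: Colloquio
Internazionale sulle Teorie Combinatorie (Roma, 1973), vol. I,
Accad. Naz. Lincei, Rome, 1976, 481--511.
\bibitem[STW]{STW} V. Sivashankar, Q. Tang and T. Wakhare, Graph
eigenvalues and projection constants, arXiv:2608.02429.
\bibitem[T]{T} N. Tomczak-Jaegermann, Banach--Mazur Distances and
Finite-Dimensional Operator Ideals, Longman, Harlow, 1989.
\end{thebibliography}

\end{document}
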